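\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\lecx}{\preceq_{\mathrm{cx}}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\SE}{\mathrm{SE}}
\newcommand{\SG}{\mathrm{S\Gamma}}
\newcommand{\eL}{e_{\Lap}}
\newcommand{\cE}{c^{\SE}}
\newcommand{\cG}{c^{\SG}}
\newcommand{\nuG}{\nu_{\SG}}

\title{\textbf{Laplace Comparison under Bernstein's Hypothesis:\\
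A Short Proof of the Sharp Constants}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khribch and Ch\'erief-Abdellatif recently found the smallest multiple of a
Laplace variable that dominates, in the convex order, all sub-exponential
variables, or all sub-Gamma variables, with given parameters. We give a short
and self-contained proof of both theorems, including their equality cases and
strict inequalities. After the known reduction to laws with two atoms, the
sub-exponential comparison follows from the inequality of arithmetic and
geometric means, used at the single frequency $1-2p$, where $p$ is the mass of
the upper atom. This step replaces the Kearns--Saul inequality, the analysis of
two regimes and all numerical estimates. The strict gap between the two
constants is then read off two explicit laws.
\end{abstract}

{\small\noindent\emph{Keywords:} convex order, sub-exponential variables,
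sub-Gamma variables, Laplace law, two-point laws.}

\section{Introduction}

The proof of Bernstein's inequality turns a bound on exponential moments into a
bound on tails. One may ask for more, namely a bound on the expectation of every
convex function. For integrable variables, write $X\lecx Z$, and say that $Z$
dominates $X$ in the convex order, if $\E[f(X)]\le\E[f(Z)]$ for all convex
$f\colon\R\to\R$.

Sub-Gaussian vectors are dominated by a universal multiple of a Gaussian vector,
by a theorem of \citet{vH}; see \citet{ST} for a short proof. On the line, the
best multiple was found by \citet{DP} under a tail bound, and by \citet{Zh}
under a bound on the moment generating function. Bernstein's hypothesis allows
exponential tails, and the Gaussian law must then give way to a heavier one. The
hypothesis comes in two versions (\citealp[Section 2.4]{BLM};
\citealp[Definition 2.7]{Wa}), each with parameters $\sigma,\alpha>0$.

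\begin{defn}[Sub-Gamma class]
We write $X\in\SG(\sigma^2,\alpha)$ if
\[
 \log\E[e^{\lambda X}]\le\frac{\sigma^2\lambda^2}{2(1-\alpha|\lambda|)}
 \qquad\text{whenever }|\lambda|<1/\alpha .
\]
\end{defn}

\begin{defn}[Sub-exponential class]
We write $X\in\SE(\sigma^2,\alpha)$ if
\[
 \log\E[e^{\lambda X}]\le\frac{\sigma^2\lambda^2}{2}
 \qquad\text{whenever }|\lambda|\le 1/\alpha .
\]
\end{defn}

Let $\Lap$ have the Laplace density $e^{-|y|}/2$. Denote by $\cG(\sigma,\alpha)$
and $\cE(\sigma,\alpha)$ the infimum of the $c>0$ for which $c\Lap$ dominates
the whole of the corresponding class. The two main theorems of \citet{KC},
hereafter KC, determine these constants and settle when equality can occur. In
particular,
\begin{equation}\label{eq:main}
 \cE(\sigma,\alpha)=\sigma\vee\alpha
 <\cG(\sigma,\alpha)\le\frac{\alpha+\sqrt{\alpha^2+4\sigma^2}}{2}.
\end{equation}

Their proof, the only one we know of, has two demanding parts. For the
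sub-exponential class, it first finds all the two-point laws in the class, using
the unimodality theorem of \citet{Sc} that underlies the inequality of
\citet{KS}. The answer has two branches, and each branch needs its own
comparison with the Laplace law. For the strict inequality in \eqref{eq:main},
it builds two families of two-point laws and verifies the sub-Gamma bound for
them by estimates valid near the ends of the range. This suggests two questions.
\begin{itemize}
\item[(Q1)] Can $\cE$ be found without describing the two-point laws of the
class?
\item[(Q2)] Can the strict inequality be seen directly on explicit laws?
\end{itemize}

\paragraph{Our results.}
The answer to both questions is yes. Theorems~\ref{thm:SE} and~\ref{thm:SG}
below are Theorems 1 and 2 of KC with all their clauses; the contribution of
this note is the proof. It relies on calculus and on Jensen's inequality, and
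it takes no result of KC as an input.

\paragraph{Idea of the proof.}
Take $\sigma=\alpha=1$. It suffices to consider a centered variable $Y$ equal to
$(1-p)\nu$ with probability $p\le1/2$ and to $-p\nu$ otherwise, and to show that
its upper atom is at most $1+\log(1/(2p))$. Put $x=1-2p$. The moment generating
function of $Y$ is a sum of two terms, so it is at least twice their geometric
mean. At the frequency $\lambda=x$, which is always allowed, this reads
\[
 e^{x^2/2}\ \ge\ \E[e^{xY}]\ \ge\ \sqrt{1-x^2}\;e^{\nu x^2/2}.
\]
Solving for $\nu$ gives
\[
 (1-p)\nu\le 1+x+\frac{x^2}{4}+\frac{x^3}{4}+\frac{x^4}{6}+\frac{x^5}{6}+\cdots,
\]
while the target is $1-\log(1-x)=1+x+x^2/2+x^3/3+\cdots$. The second series is
larger term by term, and this answers (Q1).

For (Q2), take $\sigma=1$. A centered variable satisfying $V^2=1+\alpha V$ is
sub-Gamma, because its cumulant generating function obeys
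$\chi''\le1+\alpha\chi'$, and it is not dominated by $\Lap$. The class also
contains a compound Poisson variable whose moment generating function blows up
at $1/\alpha$ faster than that of $\alpha\Lap$.

\paragraph{Tools and earlier work.}
The passage to two atoms by conditioning is due to \citet[Lemma 6]{Zh}, and the
comparison with a tangent line appears in \citet{DP} and \citet{Zh}. Our
Lemma~\ref{lem:reduction} is the Laplace version obtained in KC, reproved
without couplings. From KC we also keep the parameter $x=1-2p$ and the device of
comparing power series, the formula of Lemma~\ref{lem:spread}, the inclusion
that bounds $\cG$ from above, and the use of semicontinuity to get a maximizer.
Skewed two-point laws of variance one already serve there to prove
$\cG>\sigma$. The compound Poisson variable comes from \citet{Po}, and KC use it
for the non-strict bound $\cG\ge\alpha$.

The inequality of the means is a special case of the variational formula for
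relative entropy \citep[Chapter 4]{BLM}, a familiar way to bound a conditional
mean by exponential moments \citep{AJ}; see Remark~\ref{rem:tilt}. Integrating a
differential inequality for a cumulant generating function is in the spirit of
Herbst's argument \citep[Chapter 5]{BLM}. What we believe to be new is
Proposition~\ref{prop:key}, with its choice of frequency, together with the
short arguments for the lower bounds. The later paper \citet{KCb} treats classes
defined by tails and does not revisit these proofs.

\paragraph{Outline of the paper.}
Section~\ref{sec:reduction} contains the reduction and the key estimate,
Section~\ref{sec:results} the two theorems, and Section~\ref{sec:discussion} a
comparison of the two proofs. Appendices~\ref{app:reduction} to~\ref{app:SG}
give the arguments in full.

\paragraph{Notation.}
The symbols $\vee$ and $\wedge$ stand for maximum and minimum, and
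$y_+=y\vee0$. The variable $\varepsilon$ is uniform on $\{-1,1\}$. We often use
that $\E[|\Lap|]=1$, and that $\E[e^{\lambda\Lap}]$ equals $1/(1-\lambda^2)$ for
$|\lambda|<1$ and is infinite otherwise.

\section{Reduction to two-point laws and a single frequency}
\label{sec:reduction}

Let $\Cl$ be either class, with parameters $\sigma$ and $\alpha$. Expanding the
defining bound to second order at $\lambda=0$ shows that
\begin{equation}\label{eq:var}
 \E[X]=0\quad\text{and}\quad\E[X^2]\le\sigma^2\qquad(X\in\Cl).
\end{equation}
The class is closed under $X\mapsto-X$ and, by Jensen's inequality, under
conditional expectations. Multiplying its elements by $r>0$ multiplies both
$\sigma$ and $\alpha$ by $r$, so we are free to choose the scale.

\subsection{Stop-loss transforms}

For a centered variable $Z$, let
\[
 \Pi_Z(t)\coloneqq\E[(Z-t)_+]=\tfrac12\bigl(\E[|Z-t|]-t\bigr).
\]
Let $f$ be convex and let $\mu$ be its second derivative, a nonnegative measure
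that vanishes only when $f$ is affine. By Taylor's formula,
$f(y)-f(0)-f'_+(0)y$ is the $\mu$-integral of $(y-t)_+$ over $t>0$ plus that of
$(t-y)_+$ over $t\le0$. Tonelli's theorem then gives
\begin{equation}\label{eq:hinge}
 \E[f(Z)]=f(0)+\int_\R\bigl(\Pi_Z(t)-(-t)_+\bigr)\,\mu(\diff t),
\end{equation}
with a nonnegative integrand. Centered variables are therefore ordered as their
transforms $\Pi$ are, which is the classical criterion
\citep[Theorem 3.A.1]{SS}.

For $0<p\le1/2$, put
\[
 z_p\coloneqq\log\frac1{2p},\qquad \eL(p)\coloneqq1+\log\frac1{2p}.
\]
The event $\{\Lap>z_p\}$ has probability $p$, and the conditional mean of $\Lap$
on it is $\eL(p)$. Hence, for all $c>0$ and $t\in\R$,
\begin{equation}\label{eq:tangent}
 \Pi_{c\Lap}(t)\ge\E\bigl[(c\Lap-t)\one(\Lap>z_p)\bigr]
 =p\,\bigl(c\,\eL(p)-t\bigr),
 \qquad\text{with equality at }t=cz_p .
\end{equation}

\subsection{Two-point laws}

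For $0<p\le1/2$ and $\nu>0$, let $Y_{p,\nu}$ take the value $(1-p)\nu$ with
probability $p$ and the value $-p\nu$ with probability $1-p$. Following KC, we
call $p$ the level and $\nu$ the spread. Levels never exceed $1/2$ in this note.

\begin{lem}[after Zhang and KC]\label{lem:reduction}
Let $c>0$.
\begin{enumerate}
\item[(i)] The variable $c\Lap$ dominates every element of $\Cl$ if and only if
\begin{equation}\label{eq:crit}
 (1-p)\,\nu\le c\,\eL(p)\qquad\text{whenever }Y_{p,\nu}\in\Cl .
\end{equation}
\item[(ii)] If the inequality in \eqref{eq:crit} is always strict, then
$\E[f(X)]<\E[f(c\Lap)]$ for all $X\in\Cl$ and all non-affine convex $f$ with
$\E[f(c\Lap)]<\infty$.
\item[(iii)] If \eqref{eq:crit} holds, and is an equality for some
$Y=Y_{p,\nu}\in\Cl$, then $\Pi_Y(cz_p)=\Pi_{c\Lap}(cz_p)$.
\end{enumerate}
\end{lem}

Lemma~\ref{lem:reduction} asks only for an upper bound on the spread. The exact
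range of spreads in the class is not needed.

\subsection{The inequality of the means}

The following estimate is the heart of the proof.

\begin{prop}\label{prop:key}
If $Y_{p,\nu}\in\SE(\sigma^2,1)$, then
\[
 (1-p)\,(\nu+1-\sigma^2)\le\eL(p).
\]
\end{prop}

For $\sigma\le1$, Proposition~\ref{prop:key} gives \eqref{eq:crit} with $c=1$,
and for $\sigma<1$ it gives the strict form. One inequality thus yields both the
comparison and the absence of equality cases.

\begin{remark}[Three tilts]\label{rem:tilt}
For every $q\in(0,1]$, concavity of the logarithm gives
\[
 \log\E[e^{\lambda Y_{p,\nu}}]\ge\lambda\nu(q-p)
 -q\log\frac qp-(1-q)\log\frac{1-q}{1-p}.
\]
The choice $q=1$ is Chernoff's, and $q=1-p$ is the tilt of Kearns and Saul. For
$\sigma=\alpha=1$ and $p\to0$, both bound the upper atom only by
$\log(1/p)+1/2+o(1)$, which exceeds $\eL(p)=\log(1/p)+1-\log2$. The inequality
of the means is the choice $q=1/2$. It gives $\log(1/p)+1-2\log2+o(1)$, and it
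is also sharp as $p\to1/2$. This is why no second regime appears. The remark is
not used in the proofs.
\end{remark}

\section{Main results}\label{sec:results}

\subsection{The sub-exponential class}

\begin{thm}[KC, Theorem 1]\label{thm:SE}
Fix $\sigma,\alpha>0$.
\begin{enumerate}
\item[(i)] The variable $(\sigma\vee\alpha)\Lap$ dominates
$\SE(\sigma^2,\alpha)$, and $\cE(\sigma,\alpha)=\sigma\vee\alpha$.
\item[(ii)] When $\alpha\le\sigma$, equality occurs for the element
$\sigma\varepsilon$ of the class and the function $f(y)=|y|$.
\item[(iii)] When $\alpha>\sigma$, we have $\E[f(X)]<\E[f(\alpha\Lap)]$ for all
$X\in\SE(\sigma^2,\alpha)$ and all non-affine convex $f$ with
$\E[f(\alpha\Lap)]<\infty$.
\end{enumerate}
\end{thm}

The domination and part (iii) are immediate from Lemma~\ref{lem:reduction} and
Proposition~\ref{prop:key}. To see that the constant cannot be below $\alpha$,
we use a Laplace variable of scale less than $\alpha$, replaced by zero with
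high probability. Appendix~\ref{app:SE} has the details.

\subsection{The sub-Gamma class}

Let $g_p(s)\coloneqq\log\bigl(pe^{(1-p)s}+(1-p)e^{-ps}\bigr)$ be the cumulant
generating function of $Y_{p,1}$, which is positive for $s\ne0$. For $a>0$, set
\begin{equation}\label{eq:nu}
 \nuG(p,a)\coloneqq\inf_{s>0}\ \frac s2
 \Bigl(a+\sqrt{a^2+2/g_p(s)}\,\Bigr).
\end{equation}

\begin{thm}[KC, Theorem 2]\label{thm:SG}
Fix $\sigma,\alpha>0$, and put $a=\alpha/\sigma$ and $c=\cG(\sigma,\alpha)$.
\begin{enumerate}
\item[(i)] The number $\nuG(p,a)$ is the largest $\nu$ with
$Y_{p,\nu}\in\SG(1,a)$. The variable $c\Lap$ dominates $\SG(\sigma^2,\alpha)$,
and
\[
 c=\sigma\sup_{0<p\le1/2}\frac{(1-p)\,\nuG(p,a)}{\eL(p)} .
\]
\item[(ii)] Equality occurs for an asymmetric two-point law: for some
$p_a\in(0,1/2)$, $\nu>0$ and $t\ge0$, the variable $Y=Y_{p_a,\nu}$ lies in
$\SG(\sigma^2,\alpha)$ and $\Pi_Y(t)=\Pi_{c\Lap}(t)$.
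\item[(iii)] We have
\[
 \sigma\vee\alpha<c\le\frac{\alpha+\sqrt{\alpha^2+4\sigma^2}}2
 \le(\sigma+\alpha)\wedge\Bigl(\alpha+\frac{\sigma^2}{\alpha}\Bigr),
\]
and $c/(\sigma\vee\alpha)$ tends to $1$ both as $a\to0$ and as $a\to\infty$.
\end{enumerate}
\end{thm}

Most of the work in Theorem~\ref{thm:SG} lies in the strict inequality of (iii),
which also keeps the maximizing level of (ii) away from $0$ and $1/2$.
Appendix~\ref{app:SG} derives it from the two laws described in the
introduction. The same quadratic equation $y^2=ay+1$ produces the upper bound in
(iii) and the atoms of the first law.

\section{Discussion}\label{sec:discussion}

\paragraph{The comparison (Q1).}
In KC, the sub-exponential upper bound passes through the unimodality of
$g_p(s)/s^2$ (their Lemma 6) and the two-branch formula for the largest spread
(their Proposition 3). One branch then needs a series inequality with harmonic
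numbers (their Lemma 7), and the other a numerical estimate (their Lemma 8).
Proposition~\ref{prop:key} takes the place of all four. In exchange, we do not
learn the exact largest spread in the sub-exponential class, which
Theorem~\ref{thm:SE} does not mention.

\paragraph{The strict gap (Q2).}
The bound $\cG>\alpha$ no longer needs laws with a rare atom, checked on two
ranges of frequencies. The bound $\cG>\sigma$ no longer needs a study of the
third derivative of $g_p$. For given parameters, each comes from one law.

\paragraph{Scope.}
KC go on to prove finer asymptotics for $\cG$, results on sums, and lower bounds
for random vectors. These lie outside the two theorems considered here, and we
have not tried to simplify them.

{\small
\begin{thebibliography}{99}
\bibitem[Ahmadi-Javid(2012)]{AJ}
Ahmadi-Javid, A. (2012). Entropic value-at-risk: a new coherent risk measure.
\emph{J. Optim. Theory Appl.} 155, 1105--1123.

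\bibitem[Boucheron et~al.(2013)]{BLM}
Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration
Inequalities}. Oxford University Press.

\bibitem[Davis and Power(2026)]{DP}
Davis, D. and Power, S. (2026). The sharp one-dimensional convex sub-Gaussian
comparison constant. arXiv:2604.03170.

\bibitem[Kearns and Saul(1998)]{KS}
Kearns, M. and Saul, L. (1998). Large deviation methods for approximate
probabilistic inference. \emph{Proc. 14th Conference on Uncertainty in
Artificial Intelligence}.

\bibitem[Khribch and Ch\'erief-Abdellatif(2026a)]{KC}
Khribch, E. M. and Ch\'erief-Abdellatif, B.-E. (2026a). Convex-order comparison
under Bernstein moment bounds: sharp constants and dimensional obstructions.
arXiv:2609.02398, version of November 2026.

\bibitem[Khribch and Ch\'erief-Abdellatif(2026b)]{KCb}
Khribch, E. M. and Ch\'erief-Abdellatif, B.-E. (2026b). Convex order under a
tail envelope. arXiv:2612.04017.

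\bibitem[Power(2025)]{Po}
Power, S. (2025). Note on sub-Gamma variables, Proposition 3, as cited in
Khribch and Ch\'erief-Abdellatif (2026a).

\bibitem[Schlemm(2016)]{Sc}
Schlemm, E. (2016). The Kearns--Saul inequality for Bernoulli and
Poisson-binomial distributions. \emph{J. Theoret. Probab.} 29, 48--62.

\bibitem[Shaked and Shanthikumar(2007)]{SS}
Shaked, M. and Shanthikumar, J. G. (2007). \emph{Stochastic Orders}. Springer.

\bibitem[Song and Talagrand(2026)]{ST}
Song, A. and Talagrand, M. (2026). A very short proof of the subgaussian
convex-order comparison theorem. arXiv:2610.07876.

\bibitem[van Handel(2025)]{vH}
van Handel, R. (2025). On the subgaussian comparison theorem. Preprint.

\bibitem[Wainwright(2019)]{Wa}
Wainwright, M. J. (2019). \emph{High-Dimensional Statistics}. Cambridge
University Press.

\bibitem[Zhang(2026)]{Zh}
Zhang, Y. (2026). Sharp one-dimensional sub-Gaussian comparison in convex
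order. arXiv:2604.26819.
\end{thebibliography}}

\appendix

\section{Proofs for the reduction and the key estimate}\label{app:reduction}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
Assume \eqref{eq:crit}, and fix $X\in\Cl$ and $t\in\R$. The difference
\[
 \Pi_{c\Lap}(t)-\Pi_X(t)=\tfrac12\bigl(\E[|c\Lap-t|]-\E[|X-t|]\bigr)
\]
is unchanged when $(X,t)$ is replaced by $(-X,-t)$. Since
$\Prob(X>t)+\Prob(-X>-t)\le1$, we may assume that
$p\coloneqq\Prob(X>t)\le1/2$. If $p=0$, then $\Pi_X(t)=0<\Pi_{c\Lap}(t)$.
Otherwise $\E[X\mid\one(X>t)]$ is an element of $\Cl$ with two values, and the
larger one, $\E[X\mid X>t]$, has probability $p$. Being centered, it is
distributed as some $Y_{p,\nu}$. By \eqref{eq:crit} and \eqref{eq:tangent},
\[
 \Pi_X(t)=p\bigl((1-p)\nu-t\bigr)\le p\bigl(c\,\eL(p)-t\bigr)
 \le\Pi_{c\Lap}(t).
\]
Now \eqref{eq:hinge} gives $X\lecx c\Lap$. Under the hypothesis of (ii), we get
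$\Pi_X(t)<\Pi_{c\Lap}(t)$ at every $t$, and (ii) follows from \eqref{eq:hinge}
because $\mu\ne0$ and the integrals are finite.

Conversely, let $Y=Y_{p,\nu}\lecx c\Lap$ and take $t=cz_p$. The equality case of
\eqref{eq:tangent} gives
\[
 p\bigl((1-p)\nu-t\bigr)\le\Pi_Y(t)\le\Pi_{c\Lap}(t)
 =p\bigl(c\,\eL(p)-t\bigr).
\]
This completes (i). When $(1-p)\nu=c\,\eL(p)$, the two ends of this chain agree,
which proves (iii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
If $p=1/2$, then $\nu\le2\sigma\le1+\sigma^2$ by \eqref{eq:var}, and this is the
claim. Otherwise let $x=1-2p\in(0,1)$, so that $4p(1-p)=1-x^2$. We apply the
hypothesis at $\lambda=x$, and then the inequality $u+v\ge2\sqrt{uv}$:
\[
 e^{\sigma^2x^2/2}\ \ge\ p\,e^{x(1-p)\nu}+(1-p)\,e^{-xp\nu}
 \ \ge\ \sqrt{1-x^2}\;e^{\nu x^2/2}.
\]
Taking logarithms,
\[
 \nu+1-\sigma^2\ \le\ 1-\frac{\log(1-x^2)}{x^2}
 \ =\ 2+\sum_{k\ge1}\frac{x^{2k}}{k+1}.
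\]
Multiplying by $1-p=(1+x)/2$, we obtain
\[
 (1-p)(\nu+1-\sigma^2)
 \ \le\ 1+x+\sum_{k\ge1}\frac{x^{2k}+x^{2k+1}}{2k+2}
 \ \le\ 1+\sum_{n\ge1}\frac{x^n}{n}.
\]
The right side equals $1-\log(1-x)=\eL(p)$.
\end{proof}

\section{Proofs for the sub-exponential class}\label{app:SE}

\begin{proof}[Proof of Theorem~\ref{thm:SE}]
Choose the scale so that $\sigma\vee\alpha=1$. Then
$\SE(\sigma^2,\alpha)\subseteq\SE(\sigma^2,1)$ and $\sigma\le1$, so
Proposition~\ref{prop:key} gives \eqref{eq:crit} with $c=1$. The inequality is
strict if $\sigma<1$, that is, if $\alpha>\sigma$. Lemma~\ref{lem:reduction}
yields the domination in (i), and also (iii).

Suppose now that $c\Lap$ dominates the class. Since
$\cosh y\le e^{y^2/2}$, the class contains $\sigma\varepsilon$, and so
$\sigma=\E[|\sigma\varepsilon|]\le\E[|c\Lap|]=c$. The same computation with
$c=\sigma$ proves (ii).

Finally, fix $0<r<\alpha$, and let $X$ have the law of $r\Lap$ with probability
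$\eta$ and be zero otherwise. If $\eta>0$ is small enough, then for all
$|\lambda|\le1/\alpha$,
\[
 \E[e^{\lambda X}]=1+\frac{\eta r^2\lambda^2}{1-r^2\lambda^2}
 \le1+\frac{\eta r^2\lambda^2}{1-r^2/\alpha^2}
 \le1+\frac{\sigma^2\lambda^2}{2}\le e^{\sigma^2\lambda^2/2}.
\]
So $X$ is in the class, and $\E[e^{c\Lap/r}]\ge\E[e^{X/r}]=\infty$. This forces
$c\ge r$. Letting $r\uparrow\alpha$ gives $c\ge\alpha$.
\end{proof}

\section{Proofs for the sub-Gamma class}\label{app:SG}

We take $\sigma=1$ and $\alpha=a$. The first lemma rewrites the definition of
the class for a two-point law.

\begin{lem}[after KC]\label{lem:spread}
The following are equivalent:
\begin{enumerate}
\item[(a)] $Y_{p,\nu}\in\SG(1,a)$;
\item[(b)] $(1-a\lambda)\,g_p(\lambda\nu)\le\lambda^2/2$ for all $\lambda>0$;
\item[(c)] $\nu\le\nuG(p,a)$.
\end{enumerate}
Moreover, $\nuG(p,a)\ge2$.
\end{lem}

\begin{proof}
The odd moments $\E[Y_{p,1}^{2k+1}]=p(1-p)\bigl((1-p)^{2k}-p^{2k}\bigr)$ are
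nonnegative, so $g_p(-s)\le g_p(s)$ for $s>0$, and only positive frequencies
matter. As (b) is automatic for $\lambda\ge1/a$, it is equivalent to (a). With
$s=\lambda\nu$, condition (b) becomes $\nu^2-as\nu\le s^2/(2g_p(s))$ for all
$s>0$, and solving for $\nu>0$ gives (c). Lastly, $g_p''\le1/4$, since it is the
variance of a Bernoulli law. Hence $g_p(s)\le s^2/8$, and each term in
\eqref{eq:nu} is at least $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SG}]
Write $c=\cG(1,a)$, and let $b=(a+\sqrt{a^2+4})/2$. The roots of $y^2=ay+1$ are
$b$ and $-1/b$, and $b>1\vee a$.

\medskip\noindent\emph{The upper bounds and the formula.}
If $|\lambda|\le1/b$, then $1-a|\lambda|\ge1-a/b=1/b^2$. Thus
$\SG(1,a)\subseteq\SE(b^2,b)$, and Theorem~\ref{thm:SE} gives
\[
 c\le b=a+\frac1b\le a+\frac1{1\vee a}.
\]
These are the upper bounds in (iii). By Lemmas~\ref{lem:reduction}(i)
and~\ref{lem:spread}, a multiple $c'\Lap$ dominates the class exactly when
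$c'\ge\sup_{0<p\le1/2}R(p)$, where
\[
 R(p)\coloneqq\frac{(1-p)\,\nuG(p,a)}{\eL(p)} .
\]
This proves (i).

\medskip\noindent\emph{The inequality $c>1$.}
Let $V$ be the centered variable with values $b$ and $-1/b$. It is a two-point
law of level $p=1/(1+b^2)<1/2$, and $V^2=1+aV$. Its cumulant generating function
$\chi$ therefore satisfies
\[
 \chi''(\lambda)\le\frac{\E[V^2e^{\lambda V}]}{\E[e^{\lambda V}]}
 =1+a\chi'(\lambda),\qquad \chi(0)=\chi'(0)=0 .
\]
We integrate twice, and use that $\chi$ increases on $[0,\infty)$. For
$\lambda>0$,
\[
 \chi(\lambda)\le\frac{\lambda^2}2+a\int_0^\lambda\chi(u)\,\diff u
 \le\frac{\lambda^2}2+a\lambda\,\chi(\lambda).
\]
This is condition (b) of Lemma~\ref{lem:spread}, so $V\in\SG(1,a)$ and
$b\le c\,\eL(p)$ by \eqref{eq:crit}. On the other hand,
\[
 \frac1{2p}=1+(b-1)+\frac{(b-1)^2}2<e^{b-1},
\]
that is, $\eL(p)<b$. Hence $c>1$.

\medskip\noindent\emph{The inequality $c>a$.}
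Let $P$ be the sum of a Poisson number, with mean $1/(2a^2)$, of independent
exponential variables with mean $a$, minus the expectation of this sum. For
$\lambda<1/a$,
\[
 \log\E[e^{\lambda P}]=\frac1{2a^2}\Bigl(\frac1{1-a\lambda}-1-a\lambda\Bigr)
 =\frac{\lambda^2}{2(1-a\lambda)},
\]
so $P\in\SG(1,a)$ and $P\lecx c\Lap$. If we had $c\le a$, then for
$0<\lambda<1/a$,
\[
 \exp\Bigl(\frac{\lambda^2}{2(1-a\lambda)}\Bigr)\le\frac1{1-c^2\lambda^2}
 \le\frac1{1-a\lambda},
\]
which fails as $\lambda\uparrow1/a$. We have shown that
$1\vee a<c\le a+1/(1\vee a)$. The two limits follow, and (iii) is proved.

\medskip\noindent\emph{The equality case.}
Fix $\lambda\in(1/c,1/a)$, and let $\nu=\nuG(p,a)$. Then
$p\,e^{\lambda(1-p)\nu}\le\E[e^{\lambda Y_{p,\nu}}]$, and the right side is
bounded uniformly in $p$ by the definition of the class. Hence
$\limsup_{p\to0}R(p)\le1/\lambda<c$. By \eqref{eq:nu}, the function $R$ is an
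infimum of continuous functions on $(0,1/2]$, so it is upper semicontinuous. It
therefore reaches its supremum $c$ at some $p_a\in(0,1/2]$. The variance bound
\eqref{eq:var} gives $R(1/2)\le1<c$, so $p_a<1/2$. Now
Lemma~\ref{lem:reduction}(iii), with $\nu=\nuG(p_a,a)$ and $t=cz_{p_a}$, gives
(ii).
\end{proof}

\end{document}
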